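# Initial-Value Problem for an Inhomogeneous Condensate: Conserving Kinetic Equations that Converge at Any Coupling

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct a hierarchy of closed kinetic equations for an inhomogeneous condensate in $\phi^4$ theory in 1+1 dimensions, in a periodic box and without ultraviolet cutoff. Level zero is the Gaussian approximation, and level $n$ retains correlations of up to $n$ quasi-particles. Every level has global solutions, preserves positivity, conserves energy and momentum, and obeys the exact one-body equations. At any fixed coupling we prove that the error is $O(1/n)$ for times up to $\exp(cn^{3/4})$. At weak coupling it is $O(g^{(n+1)/6})$ on bounded time intervals. The key estimate is a bound $\exp(-cn^{3/4})$ on the particle-number tail of low-energy states, whose exponent is sharp.

## I. Introduction

Defects in the early universe, chiral domains in heavy-ion collisions and trapped atomic gases all involve a nonuniform mean field that exchanges energy with its quantum fluctuations. The usual first description is the time-dependent Gaussian approximation [1]. It is closed, positive and conserving, but it freezes the quasi-particle occupation numbers.

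Lin and de Toledo Piza [2] went beyond it for inhomogeneous $\phi^4_{1+1}$ theory. They wrote formally exact equations for the condensate and the one-body density, and closed them by expanding the correlated part of the state with a time-dependent projection [3]. Their expansion is formal. It comes with no error bound and no proof that the truncated equations are solvable or preserve positivity.

Later schemes supply some of these properties. Two-particle-irreducible equations conserve energy [4], while truncated moment hierarchies can lose positivity or energy conservation [5,6]. Updike and Burby [7] have called for closures that retain the Hamiltonian structure. Rigorous estimates of the dynamics around a condensate descend from Hepp [8]. The strongest we know for this model, by Ammari, Malartre and Zerzeri [9], is an expansion to all orders as the coupling tends to zero on a fixed time interval; see [10] for the Bose gas. Such expansions give no convergence at fixed coupling. Truncation bounds at fixed coupling are available on a lattice, in a fixed basis [11].

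This paper has two aims. The first is to close the exact equations of [2] without losing positivity, conservation laws or global solvability (Theorem 1). The second is to prove that the closure converges to the continuum dynamics at every coupling, for very long times (Theorem 2), and reaches arbitrary order at weak coupling (Theorem 3). To our knowledge no earlier closure has been shown to combine these properties.

Several ingredients are known. Trial states of the form polynomial times Gaussian appear in [12], and variational excitations around a moving condensate in [13]. We use the Dirac–Frenkel principle [14]. Its least-squares regularization is analyzed in [15], where conserved quantities are in general lost. Weighted states sharing one moving basis are familiar from [16]. What we add is a regularization that keeps the conservation laws exactly, a sharp particle-number estimate, and the resulting convergence proof.

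## II. The Mechanism in Quantum Mechanics

### II-a. A Singular Variational Problem

Consider one oscillator with quartic interaction $W$, in the interaction picture. Take the trial state $\mathcal U\xi$, where $\mathcal U$ displaces and squeezes and $\xi=\sum_{j\le n}\xi_j|j\rangle$. The frame moves according to

$$i\dot{\mathcal U}=\mathcal UK,\qquad K=ya^\dagger+\tfrac12wa^{\dagger2}+\text{h.c.}\tag{2.1}$$

Let $Q$ project on levels above $n$. The defect that no change of $\xi$ can absorb is $Q(\mathcal U^\dagger W\mathcal U-K)\xi$, and the variational principle chooses $(y,w)$ to minimize it. The map $(y,w)\mapsto QK\xi$, into levels $n+1$ and $n+2$, has determinant

$$\tfrac12(n+1)\sqrt{n+2}\;\xi_n^2 .\tag{2.2}$$

For $n\ge1$ this vanishes on Gaussian initial data, and it is small whenever the truncation is good.

### II-b. The Pilot State

We add the vacuum of the frame, $\mathcal U|0\rangle$, to the density matrix with a small weight $\epsilon$, and call it the *pilot*. Minimizing the sum of the two squared defects is a regular problem, because $(y,w)\mapsto K|0\rangle$ is injective. The dynamics remains variational and therefore conserves energy. Since the pilot is part of the state, its energy also controls the frame. We now carry this out for the field.

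## III. Closed Kinetic Equations for the Field

### III-a. Hamiltonian and Bogoliubov Frames

In a box of length $L$, with $m,g>0$ and $\omega_k=\sqrt{k^2+m^2}$, put

$$H_0=\sum_k\omega_ka_k^\dagger a_k,\qquad N=\sum_ka_k^\dagger a_k,\qquad \phi_\kappa(x)=\sum_{|k|\le\kappa}\frac{a_ke^{ikx}+\text{h.c.}}{\sqrt{2L\omega_k}} .$$

Let $\Omega$ be the Fock vacuum and $\nu=\langle\Omega,\phi_\kappa^2\Omega\rangle=O(\log\kappa)$. The interaction is

$$W_\kappa=\frac g{24}\int_0^L\left[(\phi_\kappa^2-3\nu)^2-6\nu^2\right]dx+E_* .\tag{3.1}$$

The integrand is $:\!\phi_\kappa^4\!:$, so this includes the mass counterterm of [2]. The constant $E_*\ge0$ is fixed below. Spectral projections are written $1_{N\le n}$, and $C,c$ denote positive constants that may change from line to line.

We use three standard facts [17,18].

**(F1)** A Wick monomial $M$ of degree $j$ with square-summable kernel satisfies $\|M(N+1)^{-j/2}\|\le C\|\text{kernel}\|$. The kernels of $W_\kappa$ converge to those of an operator $W$, with squared error at most $C\sum_{|k|>\kappa}k^{-2}\log^2|k|$. Hence

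$$\|(W-W_\kappa)(N+1)^{-2}\|\le C\kappa^{-1/4}.\tag{3.2}$$

**(F2)** (Nelson's bound.) Let $Y$ and $Y_\kappa$ be real polynomials of degree at most four in the field. Suppose $Y_\kappa\ge-C\log^2\kappa$ and $\|(Y-Y_\kappa)\Omega\|\le C\kappa^{-1/4}$ for $\kappa\ge2$. Then $\frac12H_0+Y$ has a lower bound depending only on $C,m,L$. We can therefore fix $E_*$ so that

$$H_0+W_\kappa\ge\tfrac12H_0+1\qquad\text{for all }\kappa\le\infty .\tag{3.3}$$

One value of $E_*$ serves for all $g\le1$.

**(F3)** $H=H_0+W$ is essentially self-adjoint on $\mathcal D=D(H_0)\cap D(N^2)$. By (3.3) it has compact resolvent.

A *frame* is a unitary operator with

$$\mathcal U^\dagger a\,\mathcal U=A+ua+va^\dagger ,$$

where $A\in\ell^2$, $u$ is bounded and $v$ is Hilbert–Schmidt. We write $\theta=(A,u,v)$. One has $uu^\dagger=1+vv^\dagger$ and

$$\langle\mathcal U\Omega,N\,\mathcal U\Omega\rangle=\|A\|^2+\|v\|_2^2 .\tag{3.4}$$

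No spatial uniformity is assumed.

Let $W(t)=e^{itH_0}We^{-itH_0}$ and $W_\theta=\mathcal U^\dagger W(t)\,\mathcal U$. Normal ordering $W_\theta$ produces only the contractions $uv^T$, $\bar vv^T$ and $\bar vu^\dagger$, which are Hilbert–Schmidt. Thus $W_\theta$ is a Wick polynomial of degree at most four. Its kernels are square-summable, polynomial in $\theta$ and continuous in $t$.

For $z=(y,w)$, with $y\in\ell^2$ and $w$ symmetric and Hilbert–Schmidt, define

$$C^\dagger(z)=\sum_k y_ka_k^\dagger+\tfrac12\sum_{k,l} w_{kl}a_k^\dagger a_l^\dagger,\qquad K(z)=C^\dagger(z)+\text{h.c.},\qquad\|z\|=\|C^\dagger(z)\Omega\| .$$

For continuous $z(t)$, the equation $i\dot{\mathcal U}=\mathcal UK(z)$ has a unique unitary solution, which preserves every $D(N^j)$ (see [8,9]). It is a frame, and

$$i\dot A=uy-v\bar y,\qquad i\dot u=-v\bar w,\qquad i\dot v=uw .\tag{3.5}$$

### III-b. Equations of Motion

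Fix $n\ge0$ and $0<\epsilon\le1$. Put $P=1_{N\le n}$, $Q=1-P$ and $P_0=|\Omega\rangle\langle\Omega|$. To include mixed states, let $\xi=P\xi$ be a Hilbert–Schmidt operator of unit norm. Operators act on it from the left, and its norms and inner products are Hilbert–Schmidt ones.

The level-$n$ density matrix is

$$F_n(t)=\frac{1}{1+\epsilon}\,\hat{\mathcal U}\left(\xi\xi^\dagger+\epsilon P_0\right)\hat{\mathcal U}^\dagger,\qquad\hat{\mathcal U}=e^{-itH_0}\mathcal U .\tag{3.6}$$

Define $z_G$ by requiring $C^\dagger(z_G)\Omega$ to be the one- and two-particle part of $W_\theta\Omega$. The kinetic equations are (3.5) together with

$$i\dot\xi=P\,(W_\theta-K(z))\,\xi ,\tag{3.7}$$

$$z=\operatorname*{argmin}_{z'}\left\{\|Q(W_\theta-K(z'))\xi\|^2+\epsilon\|z'-z_G\|^2\right\}.\tag{3.8}$$

Only the creation part of $K$ contributes to $QK\xi$. So (3.8) is a complex-linear least-squares problem, whose Gram operator is at least $\epsilon$.

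The generator in (3.7) is bounded, so its Dyson series converges in norm. Inserting that series in (3.8) gives a closed equation with memory for $\theta$ alone. This replaces the collision integrals of [2].

For $n=0$ and $\xi\xi^\dagger=P_0$, the solution of (3.8) is $z=z_G$. This is the Gaussian approximation for pure states.

### III-c. Conservation Laws

Combine the two parts of the state as $\Xi=(\xi,\sqrt\epsilon\,e^{-i\vartheta}\Omega)$, where $\dot\vartheta=\langle\Omega,W_\theta\Omega\rangle$. Put $\mathbb P=P\oplus P_0$ and

$$R=(1-\mathbb P)(W_\theta-K(z))\,\Xi .$$

The pilot contributes $\epsilon\|z-z_G\|^2$ to $\|R\|^2$, plus a term independent of $z$. Thus (3.8) minimizes $\|R\|$, and its normal equation is

$$\langle C^\dagger(z')\Xi,R\rangle=0\qquad\text{for all }z'.\tag{3.9}$$

The vector $\Psi=\mathcal U\Xi$ obeys

$$i\dot\Psi=W(t)\Psi-\mathcal UR .\tag{3.10}$$

Call $B$ *quadratic* if it is the sum of a real constant, some $K(z')$, and $\sum h_{kl}a_k^\dagger a_l$ with $h$ bounded and self-adjoint. Conjugation by a frame preserves this class. Only the term $C^\dagger(z')$ of a quadratic operator leads out of the range of $\mathbb P$. Hence (3.9) gives

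$$\langle B\Psi,\mathcal UR\rangle=0,\qquad\langle W(t)\Psi,\mathcal UR\rangle=\langle(W_\theta-K)\Xi,R\rangle=\|R\|^2 .\tag{3.11}$$

The first identity and (3.10) imply

$$\frac d{dt}\langle\Psi,B\Psi\rangle=i\langle\Psi,[W(t),B]\Psi\rangle .\tag{3.12}$$

Suppose for the moment that $W_\kappa$ replaces $W$ throughout. The second expression in (3.11) is real, so

$$\frac d{dt}\langle\Psi,W_\kappa(t)\Psi\rangle=\langle\Psi,\dot W_\kappa(t)\Psi\rangle .$$

Take $B=\sum\min(\omega_k,\Lambda)a_k^\dagger a_k$ with $\Lambda^2\ge\kappa^2+m^2$. Then $i[W_\kappa(t),B]=-\dot W_\kappa(t)$, so $\langle\Psi,(B+W_\kappa(t))\Psi\rangle$ is constant. Monotone convergence as $\Lambda\to\infty$ gives energy conservation.

Similarly, $B=\sum_{|k|\le\Lambda}k\,a_k^\dagger a_k$ commutes with $W_\kappa(t)$, which gives momentum conservation. Appendix A removes the cutoff and completes the proof of the following result.

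**Theorem 1.** *Let $\operatorname{Tr}H_0F_n(0)<\infty$. Equations (3.5), (3.7) and (3.8) have a unique solution for all real $t$. The operator $F_n(t)$ is positive, has unit trace, and has constant energy and momentum. For $B=a_k$, $a_ka_l$ and $a_k^\dagger a_l$,*

$$i\frac d{dt}\operatorname{Tr}BF_n=\operatorname{Tr}\,[B,H]F_n .\tag{3.13}$$

The formally exact equations in Section III-b of [2] are (3.13) written in natural orbitals. They therefore hold at every level, with the correlated part of the state supplied by (3.6).

## IV. Accuracy in $\phi^4$ Field Theory

Let $F(t)=e^{-itH}F(0)e^{itH}$ be the exact state. Put $\psi_n=\hat{\mathcal U}\xi$ and $r=Q(W_\theta-K)\xi$, and let $\psi(t)=e^{-itH}\psi_n(0)$. For $\chi\in\mathcal D$, (3.10) gives

$$i\frac d{dt}\langle\chi,\psi_n\rangle=\langle H\chi,\psi_n\rangle-\langle\chi,\hat{\mathcal U}r\rangle .$$

By (F3), the integrated identity extends to the eigenvectors of $H$. Therefore

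$$\psi_n(t)-\psi(t)=i\int_0^te^{-i(t-s)H}\,\hat{\mathcal U}(s)\,r(s)\,ds .\tag{4.1}$$

### IV-a. Arbitrary Coupling

At strong coupling we have no small bound on $r$. We show instead that it is almost orthogonal to all states of low energy. This follows from two lemmas, the first of which is proved in Appendix B.

**Lemma 1.** *There is $c>0$ such that, for all large $\ell$,*

$$\|1_{N\ge\ell}\,1_{H\le m\ell/16}\|\le e^{-c\ell^{3/4}} .\tag{4.2}$$

*The exponent $3/4$ cannot be increased.*

In particular, $\|1_{N\ge\ell}\chi\|\le\|1_{H>m\ell/16}\chi\|+e^{-c\ell^{3/4}}\|\chi\|$. Squaring, multiplying by $\ell$ and summing recovers the familiar bound

$$\|(N+1)\chi\|\le C\|H\chi\| .\tag{4.3}$$

**Lemma 2.** *For each $M$ there is $c_M>0$ such that, if $\|A\|^2+\|v\|_2^2\le M$ and $\ell=\lfloor c_Mn\rfloor\ge1$, then $\|1_{N\le\ell}\,\mathcal UQ\|\le e^{-\ell}$.*

*Proof.* The operator $N'=\mathcal UN\mathcal U^\dagger$ is quadratic. It changes $N$ by at most two, and $\|N'(N+1)^{-1}\|\le C_M$. For a unit vector $\chi$ with $N\le\ell$ this gives $\|N'^{\,\ell}\chi\|\le(3C_M\ell)^\ell$. Hence

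$$\|Q\,\mathcal U^\dagger\chi\|=\|1_{N'>n}\chi\|\le(3C_M\ell/n)^\ell .$$

Choose $c_M=1/(3eC_M)$. ∎

We take the initial states of [2], namely $F(0)=\mathcal U(0)\rho\,\mathcal U(0)^\dagger$ with

$$\rho=\prod_k\frac1{1+p_k}\left(\frac{p_k}{1+p_k}\right)^{a_k^\dagger a_k},\qquad\sum_kp_k<\infty .\tag{4.4}$$

The frame includes the rotation to natural orbitals. We also allow initial correlations: $\rho$ may be any density matrix supported on a bounded range of $N$.

In both cases, for large $n$, $\rho$ commutes with $P$ and $\tau_n=\operatorname{Tr}Q\rho\le Ce^{-cn}$. For (4.4) this holds because $\operatorname{Tr}e^{sN}\rho<\infty$ for small $s>0$. We start level $n$ from

$$\xi(0)=\left[P\rho/(1-\tau_n)\right]^{1/2}.$$

**Theorem 2.** *Let $g>0$ be arbitrary. Assume that $\operatorname{Tr}H^2F(0)<\infty$ and that $\mathcal U(0)\Omega$ has finite energy. Take $\epsilon=1/n$. There are constants $c,C,n_1$ such that*

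$$\left|\operatorname{Tr}B\left(F_n(t)-F(t)\right)\right|\le\frac Cn\qquad\text{for } n\ge n_1,\quad|t|\le e^{cn^{3/4}},\tag{4.5}$$

*and every symmetric $B$ with $\|B(N+1)^{-1}\|\le1$.*

Thus the full state and the one-body density converge in trace norm, and the condensate and pairing density converge in $\ell^2$. The hypotheses hold, for example, for the free vacuum or a free thermal state displaced by any profile with $\sum\omega_k^2|A_k|^2<\infty$.

*Proof.* Let $e(t)$ be the energy of the pilot $\hat{\mathcal U}\Omega$, and put $M=2(e(0)+2)/m$. Consider the maximal interval around $t=0$, within $|t|\le e^{cn^{3/4}}$, on which the continuous quantity (3.4) is at most $M$. The constant $c$ will be chosen shortly.

*Low energies.* Comparison with $z=0$ in the minimization of $\|R\|$, together with (F1), gives $\|r\|\le C(n+1)^2$ on this interval. Take $\ell=\lfloor c_Mn\rfloor$, $E=cn\le m\ell/16$ and $\Pi=1_{H\le E}$. Since $r=Qr$ and $H_0$ commutes with $N$, the two lemmas give

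$$\|\Pi\,\hat{\mathcal U}r\|\le\left(\|\Pi\,1_{N>\ell}\|+\|1_{N\le\ell}\,\mathcal UQ\|\right)\|r\|\le Cn^2e^{-c_1n^{3/4}} .$$

Here $c_1>0$ does not depend on $c$. Fix $c\le\min(c_1/3,\;mc_M/32)$. For large $n$, (4.1) yields

$$\delta(t):=\|\Pi(\psi_n-\psi)\|\le e^{-cn^{3/4}} .\tag{4.6}$$

*High energies.* For large $n$ we have $\psi(0)\psi(0)^\dagger\le2F(0)$. Hence the conserved quantity $\eta=\|H^{1/2}(1-\Pi)\psi\|^2$ satisfies

$$\eta\le\frac2E\operatorname{Tr}H^2(1-\Pi)F(0)=o(1/n).$$

Theorem 1 gives

$$\|H^{1/2}\psi_n\|^2+\epsilon e(t)=\|H^{1/2}\psi\|^2+\epsilon e(0).$$

The contributions of the range of $\Pi$ to the two squared norms differ by at most $2E\delta$. For large $n$ it follows that

$$\|H^{1/2}(1-\Pi)\psi_n\|^2+\epsilon e(t)\le\epsilon e(0)+\eta+2E\delta\le\epsilon\,(e(0)+1).\tag{4.7}$$

By (3.3), the quantity (3.4) is then at most $2(e(0)+1)/m<M$. The interval is therefore all of $|t|\le e^{cn^{3/4}}$.

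*Observables.* Put $\Delta=\psi_n-\psi$. From (4.6), (4.7) and $H\ge E$ on the range of $1-\Pi$,

$$\|H^{1/2}\Delta\|^2\le C/n,\qquad\|\Delta\|\le C/n .$$

Interpolation gives $\pm B\le N+1\le CH$. Using (4.3),

$$\left|\langle\psi_n,B\psi_n\rangle-\langle\psi,B\psi\rangle\right|\le2\|B\psi\|\,\|\Delta\|+C\|H^{1/2}\Delta\|^2\le C/n .$$

The pilot and the normalization in (3.6) contribute $O(\epsilon)$, by (4.7). Finally, write $F(0)=(1-\tau_n)\psi(0)\psi(0)^\dagger+F''$, where $0\le F''\le F(0)$ and $\operatorname{Tr}F''=\tau_n$. The Cauchy–Schwarz inequality gives $\operatorname{Tr}HF''\le C\tau_n^{1/2}$. The exact evolution preserves this bound, so the discarded part contributes an exponentially small error. ∎

### IV-b. Weak Coupling

The same equations form a systematic mean-field expansion when the condensate has the classical size $g^{-1/2}$.

**Theorem 3.** *Let the initial state be $\mathcal U(0)\Omega$, with $A(0)=\alpha/\sqrt g$. Suppose that $\alpha,u(0),v(0)$ are independent of $g$, and that $\sum\omega_k|\alpha_k|^2$ and $\sum\omega_k|v_{kl}(0)|^2$ are finite. Fix $n\ge4$ and $T$, and take $\epsilon=g^{(n+1)/6}$. For small $g$,*

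$$\sup_{|t|\le T}\|F_n(t)-F(t)\|_1\le C\,g^{(n+1)/6}.\tag{4.8}$$

*Proof.* Put $\gamma=g^{1/6}$ and $X=W_\theta-K(z_G)$. Since $QX\Omega=0$, we have $z=z_G$ at $t=0$. Consider the maximal interval on which

$$\|v\|_2\le M,\qquad\|z-z_G\|\le\gamma^2 .$$

We choose $M$ last, and take $g$ small depending on it.

The conserved energy is $O(1/g)$, so $\|N^{1/2}\psi_n\|\le Cg^{-1/2}$. The triangle inequality gives $\|N^{1/2}\psi_n\|\ge\|A\|-C(M,n)$. Hence $\|A\|\le C_0g^{-1/2}$, with $C_0$ independent of $M$.

By the definition of $z_G$, the operator $X$ has no linear, $aa$ or $a^\dagger a^\dagger$ terms. Its cubic kernels are $O(\gamma^3)$ and its quartic kernels are $O(\gamma^6)$. So the part of $X$ or of $W_\theta-K(z)$ that changes $N$ by $d\ne0$ has norm $O(\gamma^{|d|})$ on $N\le n$. The remaining part is symmetric and commutes with $N$.

Gronwall's inequality applied to (3.7) now gives $\|\gamma^{-N}\xi\|\le C$, and thus $\|QX\xi\|\le C\gamma^{n+1}$. Comparison with $z'=z_G$ in (3.8) yields

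$$\|r\|^2+\epsilon\|z-z_G\|^2\le C\gamma^{2n+2}.\tag{4.9}$$

In particular $\|z-z_G\|\le C\gamma^{5/2}<\gamma^2$.

It remains to control $v$. Let $N_{u,v}$ be $N$ with $a$ replaced by $ua+va^\dagger$. By (3.5),

$$\frac d{dt}\|v\|_2^2=i\langle\Omega,[K(z),N_{u,v}]\Omega\rangle=i\langle\Omega,[W_\theta,N_{u,v}]\Omega\rangle+O(\gamma^2).$$

The last expectation is that of $i[W^A,N]$ in a centered Gaussian state, where $W^A$ is $W(t)$ with $a$ shifted by $A$. Odd terms drop out, and quartic terms contribute $O(g)$. The quadratic kernels are bounded by $Cg\|A\|^2\le CC_0^2$. Therefore

$$\left|\frac d{dt}\|v\|_2^2\right|\le C_1\left(1+\|v\|_2^2\right)+o(1),$$

with $C_1$ independent of $M$. Choosing $M^2>(2+\|v(0)\|_2^2)e^{C_1T}$ extends the interval to $[-T,T]$.

Equations (4.1) and (4.9) give $\|\psi_n-\psi\|\le C\gamma^{n+1}$. The pilot adds at most $2\epsilon$ in trace norm. ∎

To summarize, the exact one-body equations for an inhomogeneous condensate admit a closure that is positive, conserving and globally solvable at every level. It converges at any coupling, over times that grow as a stretched exponential of the level. The constants depend on the box length, and we do not claim that the rate $1/n$ is optimal. Our estimates concern this closure; they do not bound the error of the second-order collision integrals of [2].

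## Appendix A: Existence and Removal of the Cutoff

Equations (3.5), (3.7) and (3.8) form a differential equation for $(\theta,\xi)$ in a Banach space, with the operator norm for $u$ and Hilbert norms for the other variables. The Gram operator is at least $\epsilon$. Together with (F1), this makes the vector field bounded and Lipschitz on bounded sets. It is continuous in $t$ and Lipschitz in the kernels of $W$. Local existence and uniqueness follow, and (3.7) preserves $\|\xi\|=1$.

For a vector $\chi\in D(H_0^{1/2})\cap D(N^2)$, the energy form equals $\|H_0^{1/2}\chi\|^2+\langle\chi,W\chi\rangle$. Indeed, the vectors $1_{H_0\le\Lambda}\chi$ lie in $\mathcal D$ and are Cauchy in the form norm. The same applies to $W_\kappa$.

With a cutoff, Section III-c shows that $\mathcal E_\kappa=\langle\Psi,(H_0+W_\kappa(t))\Psi\rangle$ is constant. By (3.3) and (3.4),

$$\epsilon\left(\|A\|^2+\|v\|_2^2\right)\le2\mathcal E_\kappa/m .$$

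The right side is bounded uniformly in $\kappa$, and $\|u\|^2\le1+\|v\|_2^2$. So the cutoff solutions are global and uniformly bounded. Gronwall's inequality and convergence of the kernels show that they converge, locally uniformly in time, to a global solution without cutoff.

The expectations of $W_\kappa(t)$ and of each $a_k^\dagger a_k$ converge along this limit. Fatou's lemma gives $\mathcal E(t)\le\mathcal E(0)$. Starting the same argument at time $t$ and using uniqueness gives the reverse inequality.

It follows that the expectation of $H_0$ converges too. By Scheffé's lemma, the mode occupations converge in $\ell^1$ with weight $\omega_k$. Momentum conservation therefore passes to the limit. Finally, (3.13) is (3.12) in the Schrödinger picture. This proves Theorem 1.

## Appendix B: The Number of Particles at Bounded Energy

We prove Lemma 1 by Agmon's weight method [19], applied to the particle number. Rosen's estimates [20] give decay faster than every power. A related decay estimate for the Bose gas is in [21], and the exponent $3/4$ is known for Hermite coefficients of the quartic oscillator [22]. In this appendix we write $n$ for $\ell$.

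Choose a smooth nondecreasing function $s$ with $s=0$ below $1/2$ and $s=1$ above $1$. Put

$$f=\lambda n\,s(N/n),\qquad\lambda=\lambda_0n^{-1/4},\qquad0<\lambda_0\le1,\qquad\kappa=n^8 .$$

The first and second differences of $f$ in $N$ are $O(\lambda)$ and $O(\lambda/n)$, and $\nu=O(\log n)$. Constants below are independent of $\lambda_0$ and $n$.

**The weighted interaction.** Fix $x$. Write $\phi=\phi_\kappa(x)=\beta+\beta^\dagger$, so that $[\beta,\beta^\dagger]=\nu$ and $\beta^\dagger\beta\le\nu N$, and put $S=\phi^2-3\nu$. For either sign,

$$T=e^{\pm f}\phi\,e^{\mp f}-\phi=\beta^\dagger\mu_1(N)+\beta\,\mu_2(N).$$

The $\mu_i$ vanish for $N>n+1$. They are $O(\lambda)$, with differences $O(\lambda/n)$. Hence

$$\|T\|\le C\lambda\sqrt{n\nu},\qquad\|[\phi,T]\|\le C\lambda\nu .\tag{B.1}$$

Let $\chi$ be a unit vector with $N\le3n$. Put $\sigma=\|S\chi\|$ and $Z=\|\beta\beta^\dagger\chi\|$. Any product of two of $\beta,\beta^\dagger$, applied to $\chi$, has norm at most $CZ$. Moving the functions of $N$ to the left gives

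$$\|T^2\chi\|+\|T^\dagger T\chi\|\le C\lambda^2Z .$$

Both $\|\phi^2\chi\|$ and $\|\phi\chi\|^2$ are at most $\sigma+3\nu$. By (B.1) and $\lambda^2\sqrt n\le1$,

$$\begin{aligned}\|T\phi\chi\|^2&=\langle\phi^2\chi,T^\dagger T\chi\rangle+\langle\phi\chi,[T^\dagger T,\phi]\chi\rangle\\&\le C(\sigma+3\nu)\lambda^2Z+C(\sigma+3\nu)^{1/2}\nu^{3/2}.\end{aligned}$$

Now $Y_\pm=e^{\pm f}Se^{\mp f}-S$ equals $2T\phi+[\phi,T]+T^2$. Young's inequality gives

$$\|Y_\pm\chi\|\le\sigma/4+b,\qquad b=C(\lambda^2Z+\nu).$$

Consequently

$$\begin{aligned}\operatorname{Re}\langle\chi,e^fS^2e^{-f}\chi\rangle&=\operatorname{Re}\langle(S+Y_-)\chi,(S+Y_+)\chi\rangle\\&\ge\sigma^2-2\sigma(\sigma/4+b)-(\sigma/4+b)^2\ge-Cb^2 .\end{aligned}$$

We next integrate over $x$, using

$$(\beta\beta^\dagger)^2=\beta^{\dagger2}\beta^2+3\nu\beta^\dagger\beta+\nu^2 .$$

Fact (F1) and $\int\beta^\dagger\beta\,dx\le N/2m$ give $\int Z^2dx\le Cn^2$. On $N\le3n$, the operator $e^f(W-W_\kappa)e^{-f}$ has norm at most $Cn^2\kappa^{-1/4}=C$. Thus (3.1) yields

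$$\operatorname{Re}\langle\chi,e^fWe^{-f}\chi\rangle\ge-C\lambda_0^4\,n-C\log^2n .\tag{B.2}$$

**Localization in $N$.** The operator $D=e^fWe^{-f}-W$ is bounded and supported in $N\le n+4$. It follows that $e^{\pm f}$ preserve $D(H)$ and that $e^fHe^{-f}=H+D$.

Choose real functions of $N$ with $\zeta_1^2+\zeta_2^2=1$ and differences $O(1/n)$, such that $\zeta_1=1$ for $N\le2n$ and $\zeta_1=0$ for $N\ge3n$. Let $W_d$ be the part of $W$ that changes $N$ by $d$. Then

$$W-\sum_i\zeta_iW\zeta_i=\tfrac12\sum_{i,d}W_d\,[\zeta_i(N+d)-\zeta_i(N)]^2 ,$$

which has norm $O(1)$ by (F1). Apply (B.2) to the $\zeta_1$ part and (3.3) to the $\zeta_2$ part. For a sufficiently small fixed $\lambda_0$ and large $n$,

$$\operatorname{Re}\,(H+D)\ge\frac m2N-\frac{mn}{16}.\tag{B.3}$$

This holds on $\mathcal D$, and hence on $D(H)$.

**Eigenvectors.** Let $\chi$ be a normalized eigenvector with eigenvalue at most $mn/16$. Then $\chi_f=e^f\chi$ is an eigenvector of $H+D$ with the same eigenvalue. By (B.3),

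$$\langle\chi_f,(N-n/4)\chi_f\rangle\le0 .$$

Since $f=0$ for $N\le n/2$, this gives $\|1_{N>n/2}\chi_f\|\le1$. Therefore

$$\|1_{N\ge n}\chi\|\le e^{-\lambda_0n^{3/4}} .$$

By (3.3) and the min-max principle, the number of such eigenvalues is at most

$$e^{smn/8}\operatorname{Tr}e^{-sH_0}\le e^{smn/8+C/s}\qquad(0<s\le1).$$

Taking $s=n^{-1/2}$ gives $e^{C\sqrt n}$. Summing over the eigenvectors proves (4.2).

**Sharpness.** Let $q=L^{-1/2}\int\phi\,dx$, with conjugate momentum $p$. The Cauchy–Schwarz inequality gives

$$\int S^2dx\ge L^{-1}(q^2-3\nu L)_+^2\ge\frac{q^4}{2L}-9\nu^2L .$$

So (F2) applies to $W-gq^4/(48L)$, and $H\ge cq^4-C$.

For a smooth function $h(q)$ that is constant at large $|q|$, one has $\operatorname{Re}\,e^hHe^{-h}=H-\frac12h'^2$. Let $h$ approximate $a|q|^3$, with $a>0$ small. It follows that every eigenvector $\chi$ lies in the domain of $e^{a|q|^3}$.

Suppose that $\|1_{N\ge n}\chi\|\le Ce^{-cn^\alpha}$ for some $3/4<\alpha\le1$. Then

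$$\|p^j\chi\|\le C^j\|(N+j)^{j/2}\chi\|\le C'^{\,j}j^{\,j/(2\alpha)} .$$

Thus $\chi$ also lies in the domain of $e^{a|p|^{2\alpha}}$ for small $a$.

Expand $\chi$ in a basis of the nonzero modes, and let $\varphi(q)$ be any coefficient. Since $|qp|\le\frac a2|q|^3+C|p|^{3/2}$ and $2\alpha>3/2$,

$$\iint|\varphi(q)\hat\varphi(p)|\,e^{|qp|}\,dq\,dp<\infty .$$

Beurling's theorem [23] states that this condition forces $\varphi=0$. Hence $\chi=0$, a contradiction. No eigenvector has a tail with exponent larger than $3/4$. ∎
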